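\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Si}{\mathcal S}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
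\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\subjclass[2020]{22E67, 37K35, 20F05, 20E42}

\begin{document}
\title{Defining Relations for Rational Loop Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find presentations for the rational loop groups of all connected complex reductive groups, with an arbitrary real form and an arbitrary twisting of finite order. The generators are simple elements, and every relation equates two products of at most two of them. For simply connected groups, the only relations needed between simple elements with different poles are the Bianchi permutability formulas, and we construct a classifying space from these relations and their higher analogues. We give presentations with explicit generators for all real forms of simple simply connected groups, and for $\GL(n,\C)$, $\GL(n,\R)$ and $\Un(k,n-k)$.
\end{abstract}

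\maketitle

\section{Introduction}

Rational loop groups act on the solutions of soliton equations by dressing. Terng and Uhlenbeck \cite{TU} showed that this action contains the classical transformation theory. Simple elements, i.e.~loops with few poles of low order, act as B\"acklund transformations, and Bianchi's permutability theorem comes from the different ways of writing one loop as a product of two simple elements. Two questions decide whether the classical theory accounts for the whole group. Do the simple elements generate it? Do these quadratic identities imply all relations among them?

The first question has been treated case by case. Uhlenbeck \cite{Uh} answered it for the $\Un(n)$--reality condition, Terng and Wang \cite{TW} for $\Un(n)/\mathrm O(n)$, and Donaldson, Fox and Goertsches \cite{DFG} for the other compact classical groups, $\mathrm G_2$, and most of their symmetric spaces. Goertsches \cite{Go} treated $\GL(n,\C)$ and $\GL(n,\R)$, and introduced nilpotent simple elements together with a permutability formula for them. Wang, Goertsches and Wang \cite{WGW} added $\Un(k,n-k)$ and showed that projective elements suffice in these three cases. For $\GL(n,\C)$, factorization into loops of degree one is also known in systems theory \cite{Zu}. On the second question, Dietzel \cite{Di1,Di2}, building on work of Rump, found a presentation for unitary loops with one fixed pair of poles. We know of no presentation in the literature for the full groups. Without a compact reality condition there is a basic difficulty: the permutability formula is undefined on a hypersurface, so one cannot sort a word according to its poles.

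In this paper we answer both questions for every connected reductive group $G$, every real form and every twisting of finite order $\nu$. The singularities of a loop come in orbits of the finite group $\Gamma$ given by the reality and twisting conditions. Our simple elements have at most double poles in the adjoint representation, where at the origin the order is counted in $\la^\nu$. In Section \ref{sec:main} we show that \emph{if $G$ is simply connected, the loop group is generated by the simple elements with one orbit of singularities, and all relations follow from those of the forms}
\begin{align}
pq&=s &&(p,q,s\text{ singular on the same orbit}),\label{eq:fusion}\\
\hat q\,p&=\hat p\,q &&(p,\hat p\text{ singular on one orbit, and }q,\hat q\text{ on another}).\label{eq:perm}
\end{align}
We call \eqref{eq:fusion} \emph{fusion} and \eqref{eq:perm} \emph{permutability}. The statement extends to all higher relations: the loop group acts freely on a contractible complex whose cells are fusion simplices, Bianchi cubes, and their products. \emph{For arbitrary $G$, the loop group is presented by the simple elements with at most three orbits of singularities and the relations $s_1s_2=s_3s_4$ among them.} Two orbits suffice unless reality and twisting are both imposed.

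Sections \ref{sec:nil} and \ref{sec:classical} give presentations with smaller, explicit sets of generators. For example, the full rational loop group of a simple simply connected group is generated by the loops
\[
m_{\al,N}(\la)=\exp\frac{N}{\la-\al},\qquad N\text{ a long root vector},
\]
subject only to additivity for commuting $N$ and to the general form of Goertsches' permutability formula. Section \ref{sec:dressing} records the consequences for dressing.

The proofs do not lower the degree of a loop step by step. We identify the loop group with a set of vertices in a product of affine buildings, namely those that define the trivial bundle on the sphere. A relation bounds a disc in this product, but the disc may pass through other vertices. In Section \ref{sec:gp} we show that one additional orbit of poles, in general position, moves the whole disc into the loop group, while the boundary stays in the loop group throughout. Complexes of chambers in general position in a building have long been used to study groups over function fields, see \cite{Ab}. Lemma \ref{lem:approx} is an elementary case of strong approximation, whose use for trivializing bundles goes back to Harder.

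\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected complex reductive group and $H\to G$ the simply connected cover of its derived group. A \emph{rational loop} is an element $g\in G(\C(\la))$. Its \emph{singularities} are the points where it is not a holomorphic map into $G$. It is \emph{negative} if it is holomorphic at $\infty$ with $g(\infty)=1$.

Fix $\nu\ge1$, put $\omega=e^{2\pi i/\nu}$, and let $\sigma$ be an automorphism of $G$ with $\sigma^\nu=1$. We may also be given an antiholomorphic involution $\tau$ with $\tau\sigma\tau=\sigma^{-1}$. The \emph{twisting} and \emph{reality conditions} are
\[
\sigma(g(\la))=g(\omega\la),\qquad \tau(g(\la))=g(\bar\la).
\]
The case $\nu=1$ means no twisting, and for $\nu=2$ the two involutions commute. Throughout, $\LL$ is the group of negative rational loops that satisfy the given conditions. Let $\Gamma$ be the group generated by $\la\mapsto\omega\la$ and, if $\tau$ is given, $\la\mapsto\bar\la$. It acts on $G$ and $H$ through $\sigma$ and $\tau$, and on loops by $(\gamma g)(\la)=\gamma(g(\gamma^{-1}\la))$. The conditions say that $g$ is $\Gamma$--invariant. We call $\al\in\C$ \emph{free} if its stabilizer $\Gamma_\al$ is trivial, and fix a set $A$ of representatives for $\C/\Gamma$.

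Choose a maximal torus of $G^\sigma$, stable under $\tau$ if $\tau$ is given. Its centralizer is a maximal torus $T$ of $G$ \cite{St2}, and $T$ is $\Gamma$--stable. A generic cocharacter of $T^\sigma$ defines opposite $\sigma$--stable Borel subalgebras, whose nilradicals we call $\fn^\pm$.

For $\al\in\C$ we write $z=\la-\al$, $K_\al=G(\C[[z]])$ and $\Gr_\al=G(\C((z)))/K_\al$. Let $o$ be the base point and $\Gr^0_\al=H(\C((z)))\cdot o$. A \emph{configuration} is a family $v=(v_\al)_{\al\in\C}$ with $v_\al\in\Gr_\al$ and $v_\al=o$ outside a finite set, its support. Rational loops and $\Gamma$ act on configurations. Regluing the trivial $G$--bundle on $\C\mathbb P^1$ by $v$ gives a new bundle, and we call $v$ \emph{factorizable} if this bundle is trivial. Equivalently, $v=g\cdot o$ for a negative rational loop $g$, which is unique by Liouville's theorem. We use the following standard facts, see \cite{PS,Zh}.
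\begin{enumerate}
\item[(F1)] Factorizability is an open condition in holomorphic families, and Zariski open in algebraic families. If $v_\al=\mu_\al(z)\cdot o$ for cocharacters $\mu_\al$ of one torus, then $v$ is factorizable if and only if $\sum\mu_\al=0$.
\item[(F2)] The $K_\al$--orbits in $\Gr_\al$ are smooth irreducible varieties. Each contains a point $\mu(z)\cdot o$ with $\mu$ a cocharacter of $T$. Every orbit in $\Gr_\al^0$ has $o$ in its closure, and every finite subset of $\Gr^0_\al$ lies in the closure of one such orbit.
\end{enumerate}

Let $G_\al$ and $H_\al$ be the groups of $\Gamma_\al$--fixed elements of $G(\C((z)))$ and $H(\C((z)))$, and put $V_\al=G_\al\cdot o$. Let $V$ be the set of $\Gamma$--invariant configurations with $v_\al\in V_\al$ for all $\al$. It is the restricted product of the $V_\al$, $\al\in A$, and $G_\al$ acts on its $\al$--factor. By uniqueness, the loop of a factorizable element of $V$ lies in $\LL$. Thus $\LL$ acts simply transitively on
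\[
X=\{v\in V\mid v\text{ is factorizable}\}.
\]
The commutator map of $G$ lifts equivariantly to $H$, so the image of $H_\al$ contains the commutator subgroup of $G_\al$. Hence $D_\al=H_\al\backslash V_\al$ is an abelian quotient group of $G_\al$. The projection $\delta=(\delta_\al):V\to D=\bigoplus_{\al\in A}D_\al$ satisfies $\delta(g\cdot v)=\delta(g\cdot o)+\delta(v)$ for $g\in\LL$. So $P=\delta(X)$ is a subgroup, and we put
\[
V^0=\delta^{-1}(P).
\]
If $G$ is simply connected, then $D=0$ and $V^0=V$.

Our generating sets $\Si\subset\LL$ are closed under inversion. In presentations, the constant loop is the empty word and the loop $s^{-1}$ is the inverse of the generator $s$. We say that $\LL$ is \emph{quadratically presented} by $\Si$ if $\Si$ generates $\LL$ and the identities $s_1s_2=s_3s_4$ with $s_i\in\Si\cup\{1\}$ are defining relations. This holds if and only if the Cayley graph is \emph{square-connected}, i.e.~it is connected and becomes simply connected when all cycles of length at most four are filled.

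\section{General position}\label{sec:gp}

In this section we show that $X$ inherits connectivity properties from $V^0$. In the first step we ignore the reality condition.

\begin{lem}\label{lem:approx}
Let $v\in V^0$. For all but finitely many $\beta\in\C$ there is a negative rational loop $f$, satisfying the twisting condition, such that $f\cdot o$ agrees with $v$ away from the points $\omega^j\beta$.
\end{lem}

\begin{proof}
Write $v=g\cdot w$ with $g\in\LL$ and $\delta(w)=0$. If $f$ works for $w$, then $gf$ works for $v$, so we may assume $\delta(v)=0$. Let $S$ be the support of $v$, and let $\beta\notin S\cup\{0\}$. For $\al$ in a set of representatives of $S$ modulo $\omega$, write $v_\al=h_\al\cdot o$ with $h_\al\in H_\al$.

We regard $h_\al$ as an element of $H(\C((z)))$ if $\al\neq0$, and of its $\sigma$--invariant subgroup if $\al=0$. In both cases this is the group of rational points of a simply connected quasi-split group over a field, namely $\C((z))$ or $\C((z^\nu))$. Such a group is generated by the rational points of two opposite maximal unipotent subgroups \cite[Lemma 64]{St1}. Therefore
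\[
h_\al=\exp\xi_{1,\al}\cdots\exp\xi_{l,\al},
\]
where $\xi_{i,\al}$ is a Laurent series with coefficients in $\fn^+$ for even $i$ and in $\fn^-$ for odd $i$, and $\xi_{i,0}$ is $\sigma$--invariant. Inserting zeros, we take $l$ independent of $\al$. We define $\xi_{i,\al}$ on the rest of $S$ by $\sigma$--invariance.

By Riemann--Roch there is a rational function $\xi_i$ with values in the same subalgebra $\fn^\pm$ that vanishes at $\infty$, has poles only in $S\cup\{\beta\}$, and agrees with $\xi_{i,\al}$ to any prescribed order at each $\al\in S$. Averaging makes $\xi_i$ invariant under $\sigma$ and keeps these properties, except that all $\omega^j\beta$ may become poles. If the order is large enough, $f=\exp\xi_1\cdots\exp\xi_l$ satisfies $h_\al^{-1}f\in H(\C[[z]])$ at each representative $\al$. The image of $f$ in $G$ is the required loop.
\end{proof}

For free $\beta$, $v\in V$ and $u\in V_\beta=\Gr_\beta$, let $v[u]$ be the element of $V$ that has component $u$ at $\beta$ and agrees with $v$ away from $\Gamma\beta$. We call $u$ \emph{admissible} if $u\in\Gr^0_\beta$, or if $o[u']\in X$ for some $u'\in K_\beta\cdot u$.

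\begin{prop}\label{prop:gp}
Let $E\subset V^0$ be finite. For all but finitely many free $\beta$ there is $u\in\Gr^0_\beta$ with the following property. Given finitely many admissible points $u_j\in\Gr_\beta$, there is $h\in K_\beta$ such that
\begin{enumerate}
\item $v[hu_j]\in X$ for all $v\in E\cap X$ and all $j$,
\item $v[hu]\in X$ for all $v\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\beta$ outside the supports of the elements of $E$, and such that Lemma \ref{lem:approx} applies to all of them. We assume that $\tau$ is given; otherwise omit the variable $y$ below.

Let $\Omega\subset\Gr_\beta$ be a $K_\beta$--orbit and $v\in E$. Then $\tau\Omega$ is an orbit in $\Gr_{\bar\beta}$. For $(x,y)$ in the closure of $\Omega\times\tau\Omega$, let $v[x,y]$ be the $\sigma$--invariant configuration that has components $x$ at $\beta$ and $y$ at $\bar\beta$ and agrees with $v$ away from $\Gamma\beta$. In particular $v[x]=v[x,\tau x]$. We claim:
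\begin{center}
if some $v[x,y]$ is factorizable, then $\{x\in\Omega\mid v[x]\in X\}$ is open and dense in $\Omega$.
\end{center}
Indeed, the closure of $\Omega\times\tau\Omega$ is irreducible, so by (F1) the nonfactorizable pairs in $\Omega\times\tau\Omega$ form a proper closed subvariety. The graph of $\tau$ is a totally real submanifold of maximal dimension, so no nonempty open part of it lies in this subvariety.

Let $v=g\cdot o\in E\cap X$ and $\Omega=K_\beta\cdot u_j$. If $\Omega\subset\Gr_\beta^0$, the claim applies with $(x,y)=(o,o)$, by (F2). Otherwise $o[u']\in X$ for some $u'\in\Omega$. Since $g\in K_\beta$, we have $gu'\in\Omega$ and $v[gu']=g\cdot o[u']\in X$, so the claim applies again.

For arbitrary $v\in E$, let $x_v$ be the component at $\beta$ of the configuration $f\cdot o$ in Lemma \ref{lem:approx}. We exclude the finitely many $\beta$ at which the loop $g$ in the proof of that lemma is singular; then $x_v\in\Gr^0_\beta$. The configuration $v[x_v,o]=f\cdot o$ is factorizable. By (F2) we can choose $u\in\Gr^0_\beta$ such that the closure of $K_\beta\cdot u$ contains all the $x_v$. The claim then applies to this orbit for every $v\in E$.

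The group $K_\beta$ acts on the finitely many orbits involved through a Lie group $G(\C[z]/z^n)$, and the orbit maps are open. So each condition in (1) and (2) holds on an open dense subset of this group, and these finitely many subsets intersect.
\end{proof}

Suppose that for each $\al\in A$ we have a regular cell complex $Y_\al$ with vertex set $V_\al$ and no multiple edges, on which $G_\al$ acts. Let $Y$ be the union of the finite products of the $Y_\al$, the remaining coordinates being $o$. Its vertex set is $V$. Let $Y_X$ be the subcomplex of cells all of whose vertices lie in $X$.

\begin{thm}\label{thm:localglobal}
Assume that $V^0=V$, and that for free $\beta$ every point of $\Gr^0_\beta$ is joined to $o$ by an edge path in $Y_\beta$ with admissible vertices. If all $Y_\al$ are $n$--connected, then so is $Y_X$.

If $n\geq1$, then $\LL$ has the following presentation. The generators are the $s\in\LL$ for which $s\cdot o$ is adjacent to $o$ in one of the $Y_\al$. The relations are the boundaries of the $2$--cells of the complexes $Y_\al\cap Y_X$ that contain $o$, and the permutability relations \eqref{eq:perm} among the generators.
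\end{thm}

\begin{proof}
A map $S^i\to Y_X$ with $i\le n$ extends to a map of the ball into a finite subcomplex $Q$ of $Y$. Apply Proposition \ref{prop:gp} to the vertex set of $Q$, with $\beta\in A$ outside the supports of these vertices. Join $o$ to $u$ by an edge path with admissible vertices $u_j$, and let $c$ be its translate by $h$. Then $c$ leads from $o$ to $hu$. By (1) we have $(Q\cap Y_X)\times c\subset Y_X$, and by (2) we have $Q\times\{hu\}\subset Y_X$. So we can slide the sphere along $c$ and then contract it, all within $Y_X$.

The $1$--skeleton of $Y_X$ is the Cayley graph for the stated generators. If $Y_X$ is simply connected, the $2$--cells at $o$ give defining relations. A $2$--cell either lies in one factor or is a product of edges from two factors, and in the second case its boundary has the form \eqref{eq:perm}.
\end{proof}

\begin{rem}\label{rem:unique}
In \eqref{eq:perm}, the configuration $(\hat qp)^{-1}\cdot o$ equals $p^{-1}\cdot o$ on the first orbit and $q^{-1}\cdot o$ on the second. Thus $\hat p$ and $\hat q$ exist precisely when this combined configuration is factorizable, and they are then determined by $p$ and $q$.
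\end{rem}

When $V^0\neq V$ we use the following variant.

\begin{prop}\label{prop:graph}
Let $\sim$ be a reflexive symmetric relation on $V$ that is invariant under every $G_\al$. Assume that the graph it defines on $V^0$ is square-connected. Assume also that for free $\beta$ every point of $\Gr_\beta^0$ is joined to $o$ by a sequence $u_j\in\Gr^0_\beta$ with $o[u_j]\sim o[u_{j+1}]$. Then $\LL$ is quadratically presented by $\{s\in\LL\mid s\cdot o\sim o\}$.
\end{prop}

\begin{proof}
The relation is $\LL$--invariant, and the Cayley graph is the graph it defines on $X$. If $v_\beta=v'_\beta=o$ and $v\sim v'$, invariance gives
\[
v[hu_j]\sim v'[hu_j],\qquad v[hu_j]\sim v[hu_{j+1}]\qquad(h\in K_\beta).
\]
Two points of $X$ are joined by a path in $V^0$. Apply Proposition \ref{prop:gp} to its vertices and to a sequence $u_j$ from $o$ to $u$. Each endpoint $v$ is joined to $v[hu]$ within $X$, and $v\mapsto v[hu]$ maps the whole path into $X$. So $X$ is connected.

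A closed path $c$ in $X$ is contracted in $V^0$ by finitely many cycles of length at most four. Apply Proposition \ref{prop:gp} to all vertices of this contraction. The closed paths $c[hu_j]$ lie in $X$, and consecutive ones differ by squares in $X$. The last one, $c[hu]$, is contracted in $X$ by the image of the given contraction.
\end{proof}

\section{Arbitrary reality and twisting conditions}\label{sec:main}

Put $e_0=\nu$, and $e_\al=1$ for $\al\ne0$. Let $\Si_r$ be the set of $s\in\LL$ such that
\begin{itemize}
\item the singularities of $s$ lie in at most $r$ orbits of $\Gamma$, and
\item at each $\al\in\C$, the pole of $\Ad s$ has order at most $2e_\al$.
\end{itemize}
These are our simple elements.

\begin{thm}\label{thm:main}
Let $G$, $\sigma$ and $\tau$ be as in Section \ref{sec:prelim}.
\begin{enumerate}
\item If $G$ is simply connected, or more generally if $V^0=V$, then $\LL$ is generated by $\Si_1$. The fusion relations \eqref{eq:fusion} and permutability relations \eqref{eq:perm} that hold among elements of $\Si_1$ are defining relations.
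\item Under the same assumption, $\LL$ acts freely on a contractible complex whose $1$--skeleton is the Cayley graph for $\Si_1$, and whose cells are products of simplices belonging to distinct orbits of $\Gamma$.
\item In general, $\LL$ is quadratically presented by $\Si_3$. If $\nu=1$, or if there is no reality condition, it is quadratically presented by $\Si_2$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compact}
Parts (1) and (2) also apply to every $G$ if $\tau$ defines a compact real form, hence to all compact symmetric spaces. In this case $V_\al=\{o\}$ for real $\al$. For $\al\notin\R$, the negative $\tau$--invariant loops with singularities in $\{\al,\bar\al\}$ act transitively on $\Gr_\al$, by \cite[Chapter 8]{PS} and a M\"obius transformation. Removing one such pair from the support at a time shows that $X=V$.
\end{rem}

\begin{rem}
The pole orders cannot be lowered. If $G$ is simply connected, every nonzero cocharacter has pairing at least $2$ with some root. So $\Ad s$ has at least a double pole at each singularity of $s$. If moreover $\sigma=1$, then $s$ is a function of $\la^\nu$, and a pole at the origin has order at least $2\nu$.
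\end{rem}

For the proof we construct contractible complexes $Y_\al$. Let $\B$ be the Bruhat--Tits building of $H$ over $\C((z))$, with $z$ of valuation $1$. The groups $G(\C((z)))$ and $\Gamma_\al$ act on it, and there is an equivariant map $\Gr_\al\to\B$. Let $\B_\al$ be the fixed point set of $\Gamma_\al$; it is convex and contains the image of $V_\al$. The field $F_\al=\C((z))^{\Gamma_\al}$ has value group $e_\al\Z$. We need the following facts \cite{Ti,Pr,KP}.
\begin{enumerate}
\item[(F3)] The set $\B_\al$ is the building of the $F_\al$--form of $H$ whose group of rational points is $H_\al$, and $H_\al$ is transitive on its alcoves. Each apartment of $\B_\al$ lies in an apartment of $\B$, whose roots restrict to relative roots or to zero. For each relative root, the affine roots with this gradient form a nonempty set that is stable under adding $e_\al\Z$.
\end{enumerate}
If the form is anisotropic, $\B_\al$ is a point, which we count as an alcove.

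For $x,y\in\B$, choose an apartment containing both and set
\[
\rho(x,y)=\max_a|a(x-y)|,
\]
where $a$ runs through the roots, and $\rho=0$ if there are none. This is well defined, invariant, and comparable to the usual metric. By (F2), $\rho(o,g\cdot o)$ is the pole order of $\Ad g$. By (F3), an alcove of $\B_\al$ has $\rho$--diameter at most $e_\al$.

The function $\rho$ is a metric with convex balls. To see this, note that the retraction onto an apartment centered at an alcove does not increase $\rho$, because it folds a segment into finitely many pieces of unchanged $\rho$--length. This gives the triangle inequality. The retraction also preserves distances from points of that alcove. For $w\in[y,y']$, retract onto an apartment containing $[y,y']$, centered at an alcove containing $w$. Convexity of the norm then gives $\rho(x,w)\le\max\{\rho(x,y),\rho(x,y')\}$.

Let $Y_\al$ be the nerve of the family of open sets
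\[
U_u=\{x\in\B_\al\mid\rho(x,u)<e_\al+\tfrac12\},\qquad u\in V_\al.
\]
It is a simplicial complex with vertex set $V_\al$, on which $G_\al$ acts.

\begin{lem}\label{lem:nerve}
Distinct vertices $g\cdot o$ and $g'\cdot o$ of $Y_\al$ are adjacent if and only if $\Ad(g^{-1}g')$ has pole order at most $2e_\al$. The full subcomplex on any nonempty $H_\al$--invariant subset $W\subset V_\al$ is contractible.
\end{lem}

\begin{proof}
If $U_u$ meets $U_{u'}$, the integer $\rho(u,u')$ is less than $2e_\al+1$. If it is at most $2e_\al$, both sets contain the midpoint. By (F3), every closed alcove of $\B_\al$ contains the image of some $u\in W$, and is then contained in $U_u$. So the $U_u$, $u\in W$, cover $\B_\al$. Their nonempty finite intersections are convex, hence contractible. By the nerve theorem \cite[Corollary 4G.3]{Ha}, the subcomplex is homotopy equivalent to $\B_\al$, which is contractible.
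\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (1) and (2)]
Lemma \ref{lem:nerve}, applied to $W=V_\al$ and to $W=\Gr^0_\beta$, verifies the hypotheses of Theorem \ref{thm:localglobal} for all $n$. So $Y_X$ is contractible. The generators are the nonconstant elements of $\Si_1$, and the $2$--cells of $Y_\al$ are triangles, whose boundaries are fusion relations. The stabilizer of a cell permutes its vertices freely, so it is finite. It is trivial because $\LL$ has no torsion, as one sees from the first nonzero Taylor coefficient of $g-\Id$ at $\infty$ in a faithful representation.
\end{proof}

For (3) we have to move classes in $D$ from one orbit to another. Choose points $y_1,y_2$ with $y_1^\nu>0>y_2^\nu$ and put $r=3$. If $\nu=1$ or there is no reality condition, omit $y_2$ everywhere and put $r=2$.

\begin{lem}\label{lem:move}
For $v\in X$ and $\al\in A$ we have $\delta_\al(v)\in P+D_{y_1}+D_{y_2}$.
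\end{lem}

\begin{proof}
We may assume $\al\notin\Gamma y_1\cup\Gamma y_2$. Suppose first that $\al$ is free. For a cocharacter $\mu$ of $T$, the product of the $\Gamma$--translates of the loop $\mu\big(\frac{\la-\al}{\la-y_1}\big)$ lies in $\LL$. It is singular only on $\Gamma\al\cup\Gamma y_1$, and its component at $\al$ is $\mu(z)\cdot o$. By (F2), $D_\al\subset P+D_{y_1}$.

Next suppose that $\al$ is not free, and that $\al\ne0$ or $\nu=1$. Then $\tau$ is given and $\al^\nu$ is real. Let $\Phi$ be the connected group generated by the positive dilations and, if $\nu=1$, the real translations. It commutes with $\Gamma$, so it acts on $X$ and on $D/P$. For $\varphi\in\Phi$ near the identity, move the components of $v$ on $\Gamma\al$ by $\varphi$ and leave the others in place. The result lies in $V$, and is factorizable by (F1). Hence $\varphi$ fixes the class of $\delta_\al(v)$ in $D/P$. The stabilizer of this class is therefore an open subgroup, and so all of $\Phi$. Some $\varphi\in\Phi$ maps $\al$ into $\Gamma y_1\cup\Gamma y_2$, which proves the assertion.

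The only remaining case is $\al=0$. It follows from the others, as $\sum_\al\delta_\al(v)\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (3)]
Write $v\sim v'$ if $v$ and $v'$ differ for at most $r$ indices $\al\in A$, and are adjacent in $Y_\al$ for each of these. Then $s\cdot o\sim o$ if and only if $s\in\Si_r$. By Proposition \ref{prop:graph} and Lemma \ref{lem:nerve}, it suffices to show that $V^0$ is square-connected.

Let $W_\al\subset V_\al$ be the preimage of $\delta_\al(X)\subset D_\al$. For finite $S\subset A$, let $W_S=\prod_{\al\in S}W_\al\subset V$, and let $Y_S$ be the product of the full subcomplexes on these $W_\al$. It is contractible. Every finite subset of $V^0$ lies in some $W_S$.

Fix $S$, choose $y_1,y_2\notin\Gamma S$, and fix a closed alcove containing $o$ in each $\B_{y_i}$. By Lemma \ref{lem:move}, for each $d\in\delta(W_S)$ there is $c(d)\in V$, supported on $\Gamma y_1\cup\Gamma y_2$, with $d+\delta(c(d))\in P$. We take $c(d)=o$ if $d\in P$. Acting by $H_{y_i}$, we arrange that the components of $c(d)$ map into the fixed alcoves. Then any two $c(d)$ are equal or adjacent in each $Y_{y_i}$. Define
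\[
R:W_S\to V^0,\qquad R(w)=\big(w,\,c(\delta(w))\big).
\]
This map fixes $W_S\cap V^0$ pointwise and sends adjacent vertices of $Y_S$ to $\sim$--related points. It follows that $V^0$ is connected.

If $v\sim v'$ in $W_S\cap V^0$, changing one component at a time gives a path of length at most $r\le3$ from $v$ to $v'$ in $Y_S$. Its image under $R$, together with the edge $vv'$, is a closed path of length at most four. Modulo such paths, every closed path in $W_S\cap V^0$ is thus the image under $R$ of a closed path in $Y_S$. The latter is contracted by triangles and squares, and $R$ maps these to closed paths of length at most four.
\end{proof}

\section{Nilpotent simple elements}\label{sec:nil}

In this section $G$ is simple and simply connected, and $\nu=1$. Let $(\cdot,\cdot)$ be the invariant bilinear form on $\fg$ for which the coroots of long roots have square length $2$. Let $\NN$ be the adjoint orbit of the long root vectors. For $\SL(n,\C)$ these are the trace form and the nilpotent matrices of rank one. If $\tau$ is given, let $\NN_\R\subset\fg^\tau$ consist of the $G^\tau$--conjugates of the nonzero vectors in the highest restricted root space. It is empty if $G^\tau$ is compact.

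Recall that $m_{\al,N}=\exp(N/(\la-\al))$. For $\al\neq\beta$ and $N,M\in\NN$, put $\Delta=1+(N,M)/(\al-\beta)^2$. If $\Delta\ne0$, define
\begin{equation}\label{eq:hat}
\hat N=\Delta^{-1}\Ad\Big(\exp\frac{M}{\al-\beta}\Big)N,\qquad
\hat M=\Delta^{-1}\Ad\Big(\exp\frac{N}{\beta-\al}\Big)M.
\end{equation}

\begin{thm}\label{thm:nil}
Without reality condition, $\LL$ is generated by the $m_{\al,N}$ with $\al\in\C$ and $N\in\NN$. Defining relations are
\begin{align}
m_{\al,N_1}\cdots m_{\al,N_l}&=1 &&\text{if } l\le4,\ [N_i,N_j]=0\text{ for all }i,j,\ \textstyle\sum N_i=0,\label{eq:add}\\
m_{\beta,\hat M}\,m_{\al,N}&=m_{\al,\hat N}\,m_{\beta,M}&&\text{if }\al\ne\beta,\ \Delta\ne0.\label{eq:nilperm}
\end{align}
\end{thm}

For a real form we need the simple elements in Table \ref{tab:real}.

\begin{table}[h]
\caption{Simple elements for the $G^\tau$--reality condition}\label{tab:real}
\renewcommand{\arraystretch}{1.6}
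\begin{tabular}{|c|c|c|}
\hline
Name & Definition & Conditions\\
\hline
$m_{\al,N}$ & $\exp\frac{N}{\la-\al}$ & $\al\in\R$, $N\in\NN_\R$\\
\hline
$p_{\al,N}$ & $\big(\frac{\la-\al}{\la-\bar\al}\big)^{[N,\tau N]/(N,\tau N)}$ & $\al\notin\R$, $N\in\NN$, $(N,\tau N)\ne0$\\
\hline
$q_{\al,N}$ & $m_{\bar\al,\hat M}\,m_{\al,N}$, with $\beta=\bar\al$, $M=\tau N$ & $\al\notin\R$, $N\in\NN$, $(N,\tau N)\neq4(\operatorname{Im}\al)^2$\\
\hline
\end{tabular}
\end{table}

\begin{thm}\label{thm:real}
With the reality condition of any real form $G^\tau$, the group $\LL$ is generated by the elements in Table \ref{tab:real}. Defining relations are \eqref{eq:add} for real $\al$, the identities of length at most four among generators with the same pair of nonreal poles, and the permutability relations \eqref{eq:perm} among the generators.
\end{thm}

We prove both theorems by choosing smaller complexes $Y_\al$. Let $\F=\R$ if $\tau$ is given and $\al$ is real, and $\F=\C$ otherwise, so that $G_\al=G(\F((z)))$. If $G(\F)$ is compact, then $V_\al$ is a point and we take $Y_\al=V_\al$. Otherwise, choose a maximal split torus of $G(\F)$ and a positive system, with root spaces $\fg_b$ over $\F$ and highest root $\theta$. The affine roots are the $b+j$ with $j\in\Z$, and have root spaces $z^j\fg_b$. The fundamental alcove is given by $0\le b\le1$ for all positive $b$. The set $V_\al$ consists of the vertices of $\B_\al$ of the same type as $o$, and each alcove has exactly one of them \cite{Ti}.

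Join two points of $V_\al$ by an edge if they belong to alcoves with a common face of codimension one. For $x\in\B_\al$, let $V_\al(x)$ be the set of points of $V_\al$ that lie in a closed alcove containing $x$. Attach a $2$--cell to each cycle of length three or four whose vertices lie in one set $V_\al(x)$. In this section, $Y_\al$ denotes the resulting complex.

\begin{lem}\label{lem:sc}
The complex $Y_\al$ is connected and simply connected.
\end{lem}

\begin{proof}
Send each alcove to its vertex in $V_\al$. This maps galleries to edge paths, so $Y_\al$ is connected. Every closed edge path comes from a closed gallery, since the alcoves at a vertex are connected by galleries at that vertex. The type of a closed gallery of positive length is not a reduced word. By Tits' solution of the word problem \cite{AB}, braid moves transform the gallery into one whose type has two equal consecutive letters, and this gallery can be shortened.

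Let $0$ be the type of the reflection that moves $o$. Shortening changes the edge path by at most a backtrack or a triangle around a face of codimension one. A braid move of type $\{i,j\}$ takes place around a face of codimension two. It leaves the path unchanged unless, say, $j=0$, and then changes it by a closed path whose length is the Coxeter exponent $m_{0i}$. At a special node of an affine Dynkin diagram all finite exponents are at most $4$. So all these changes are homotopies in $Y_\al$.
\end{proof}

We call a point of $\Gr_\al$ factorizable if the configuration with this single component is factorizable.

\begin{lem}\label{lem:star}
For $x$ in the fundamental alcove, $\fa_x=\bigoplus_{b(x)=1}\fg_b$ is abelian, and the factorizable points of $V_\al(x)$ are the $\exp(N/z)\cdot o$ with $N\in\fa_x$.
\end{lem}

\begin{proof}
No root takes the value $2$ at $x$, so $\fa_x$ is abelian. The set $V_\al(x)$ is the orbit of $o$ under the parahoric subgroup fixing $x$. It is a flag variety of the reductive quotient, whose root spaces are the $z^{-b(x)}\fg_b$ with $b(x)\in\{0,\pm1\}$. Apply the Bruhat decomposition for the minimal parabolic subgroup opposite to the fundamental alcove. It shows that each point has the form $\exp(N/z)\,g\,\mu(z)\cdot o$ with $N\in\fa_x$, a constant $g\in G(\F)$ and a cocharacter $\mu$. The factor $\exp(N/z)g$ is holomorphic away from $\al$, so it does not change the bundle. By (F1), the point is factorizable if and only if $\mu=0$.
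\end{proof}

Take $x$ in the interior of the face $\theta=1$. Then $V_\al(x)$ consists of the points $m_{\al,N}\cdot o$ with $N\in\fg_\theta$, and the point $\theta^\vee(z)^{-1}\cdot o$, which is not factorizable. The group $G(\F)$ is transitive on the alcoves at $o$. So the neighbors of $o$ are the $G(\F)$--translates of the points of $V_\al(x)\setminus\{o\}$.

The next proposition extends the rank one case of the formulas in \cite[Section 5]{Go} to all $G$. It involves no reality condition.

\begin{prop}\label{prop:nildress}
Let $N\in\NN$, let $f$ be a $G$--valued holomorphic map near $\al$, and put $t=1+(N,f'(\al)f(\al)^{-1})$. The point $f^{-1}m_{\al,N}^{-1}\cdot o$ of $\Gr_\al$ is factorizable if and only if $t\ne0$. In that case it equals $m_{\al,\tilde N}^{-1}\cdot o$, where $\tilde N=t^{-1}\Ad(f(\al))^{-1}N$.

Consequently, for $M\in\NN$ and $\beta\neq\al$, the configuration with components $m_{\al,N}^{-1}\cdot o$ at $\al$ and $m_{\beta,M}^{-1}\cdot o$ at $\beta$ is factorizable if and only if $\Delta\ne0$, and then \eqref{eq:nilperm} holds.
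\end{prop}

\begin{proof}
Splitting off $f(\al)$ on the right and conjugating, we may assume that $f(\al)=1$ and $N\in\fg_\theta$. Let $\xi$ be the $\fg_{-\theta}$--component of $f'(\al)$, and let $x$ be interior to the face $\theta=1$. All affine roots $b+j$ with $j\ge1$ are positive at $x$, except for $1-\theta$. So $f$ has the same image as $\exp(z\xi)$ in the reductive quotient at $x$, and acts in the same way on $V_\al(x)$. We can therefore compute in the subgroup $\SL(2,\C)$ belonging to $\theta$. If $a$ and $c$ are the off-diagonal entries of $N$ and $\xi$, then $t=1+ac$ and
\[
\exp(-z\xi)\exp(-N/z)=\begin{pmatrix}1&-a/z\\-cz&t\end{pmatrix}.
\]
For $t\ne0$ and $t=0$, respectively, this matrix equals
\[
\begin{pmatrix}1&-a/(tz)\\0&1\end{pmatrix}\begin{pmatrix}1/t&0\\-cz&t\end{pmatrix},
\qquad
\begin{pmatrix}1/z&0\\0&z\end{pmatrix}\begin{pmatrix}z&-a\\-c&0\end{pmatrix}.
\]
This proves the first assertion.

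For the second, act on the configuration by $m_{\beta,M}$. The result is supported at $\al$, and we apply the first assertion to $f=m_{\beta,M}^{-1}$, for which $t=\Delta$ and $\tilde N=\hat N$. So the configuration is factorizable exactly when $\Delta\ne0$, and then it equals $(m_{\al,\hat N}m_{\beta,M})^{-1}\cdot o$. By symmetry it also equals $(m_{\beta,\hat M}m_{\al,N})^{-1}\cdot o$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nil} and \ref{thm:real}]
By Lemma \ref{lem:sc}, Theorem \ref{thm:localglobal} applies. Suppose first that $\Gamma\al=\{\al\}$. Our description of the neighbors of $o$ shows that the generators at $\al$ are the stated $m_{\al,N}$. By Lemma \ref{lem:star}, the vertices of a $2$--cell of $Y_\al\cap Y_X$ at $o$ have the form $\exp(N/z)\cdot o$, with all $N$ in one abelian subalgebra. Its boundary is therefore a relation \eqref{eq:add}, and all relations \eqref{eq:add} clearly hold. Without reality condition, Remark \ref{rem:unique} and Proposition \ref{prop:nildress} identify the permutability relations with \eqref{eq:nilperm}. This proves Theorem \ref{thm:nil}.

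It remains to find the generators $s$ with singularities $\al\ne\bar\al$ when $\tau$ is given. They are the loops for which $s^{-1}\cdot o$ has components $u$ at $\al$ and $\tau u$ at $\bar\al$, where $u$ is a neighbor of $o$. If $u=m_{\al,N}^{-1}\cdot o$, Proposition \ref{prop:nildress} gives the last row of the table.

Otherwise $u=g\,\theta^\vee(z)^{-1}\cdot o$ with $g\in G$. This point depends only on the line $\C N=\Ad(g)\fg_\theta$, whose stabilizer is parabolic. Any two parabolic subgroups contain a common maximal torus, so $N$ and $\tau N$ are root vectors for long roots $a$ and $b$ of one torus. Then $u=a^\vee(\la-\al)^{-1}\cdot o$ and $\tau u=b^\vee(\la-\bar\al)^{-1}\cdot o$. By (F1), the configuration is factorizable if and only if $b=-a$, i.e.~$(N,\tau N)\ne0$. In that case $a^\vee=[N,\tau N]/(N,\tau N)$ and $s=p_{\al,N}$.
\end{proof}

\section{The groups $\GL(n,\C)$, $\GL(n,\R)$ and $\Un(k,n-k)$}\label{sec:classical}

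Let $G=\GL(n,\C)$ and $\nu=1$. Let $\F$ be $\R$ or $\C$. For $\F[\la]$--lattices in $\F(\la)^n$ put $d(\Lambda,\Lambda')=\dim_\F\Lambda/(\Lambda\cap\Lambda')$, and let $\Lambda_0=\F[\la]^n$. The (McMillan) \emph{degree} of a negative loop $g$ is $d(g\Lambda_0,\Lambda_0)$. The loops of degree one are the $\Id+B/(\la-\beta)$ with $B$ of rank one. These are the projective elements of \cite{Go} of rank one, together with its nilpotent elements of rank one with a simple pole.

\begin{thm}\label{thm:gl}
The full negative rational loop group of $\GL(n,\C)$ is quadratically presented by the loops of degree one. The subgroup given by the $\GL(n,\R)$--reality condition is quadratically presented by its loops of degree at most two.
\end{thm}

We use a standard observation. Consider the lattices over a principal ideal domain in a fixed vector space, and join $\Lambda\subset\Lambda'$ if $\Lambda'/\Lambda$ is simple. We call this the \emph{covering graph}. A \emph{diamond} is a $4$--cycle $\Lambda\cap\Lambda',\Lambda,\Lambda+\Lambda',\Lambda'$.

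\begin{lem}\label{lem:diamond}
The covering graph is connected, and becomes simply connected when the diamonds are filled.
\end{lem}

\begin{proof}
Two lattices are joined through their intersection. Given a closed path, let $\Lambda_*$ be the intersection of its vertices, and choose a vertex of maximal length over $\Lambda_*$. Its two neighbors on the path are maximal submodules of it. If they coincide, cancel the backtrack. Otherwise use a diamond to replace the vertex by their intersection. All vertices still contain $\Lambda_*$, and the sum of their lengths over $\Lambda_*$ has decreased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gl}]
Let $\F=\C$ or $\R$, respectively, and $\kappa=[\C:\F]$. Then $V$ is the set of lattices, $\delta$ is the divisor of the determinant, and $P$ is the group of divisors of degree zero. So $V^0$ is the zero set of $\ind\Lambda=d(\Lambda,\Lambda_0)-d(\Lambda_0,\Lambda)$. Write $\Lambda\sim\Lambda'$ if $d(\Lambda,\Lambda')$ and $d(\Lambda',\Lambda)$ are both at most $\kappa$. We apply Proposition \ref{prop:graph}. The required sequences in $\Gr^0_\beta$ exist by Lemma \ref{lem:sc} for $\SL(n,\C)$.

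For a finite set $S\subset A$, let $V_S$ be the set of lattices supported on $\Gamma S$. These are the lattices over a localization of $\F[\la]$, and edges of their covering graph are $\sim$--edges. If $\Lambda\sim\Lambda'$ in $V_S$, take a path in the covering graph that descends from $\Lambda$ to $\Lambda\cap\Lambda'$ and then ascends to $\Lambda'$. All its vertices are related to $\Lambda$, so it differs from the edge by triangles. By Lemma \ref{lem:diamond}, $V_S$ is square-connected.

Choose a real $y\notin\Gamma S$. Define $R:V_S\to V^0$ by giving $\Lambda$ the component $\diag((\la-y)^{\ind\Lambda},1,\dots,1)\cdot o$ at $y$. Since $d(\Lambda,\Lambda')-d(\Lambda',\Lambda)=\ind\Lambda-\ind\Lambda'$, we get
\[
d(R\Lambda,R\Lambda')=\max\{d(\Lambda,\Lambda'),d(\Lambda',\Lambda)\}.
\]
So $R$ preserves $\sim$, and it fixes $V_S\cap V^0$. Every finite subset of $V^0$ lies in some $V_S$, hence $V^0$ is square-connected.
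\end{proof}

Now equip $\C^n$ with a diagonal Hermitian form of signature $(k,n-k)$, and let $\tau(g)=(g^*)^{-1}$. For a nonisotropic line $L$ and $\al\notin\R$, put
\[
p_{\al,L}(\la)=\frac{\la-\al}{\la-\bar\al}\,\pi_L+\pi_{L^\perp}.
\]

\begin{thm}\label{thm:unitary}
With the $\Un(k,n-k)$--reality condition, $\LL$ is generated by the $p_{\al,L}$ and by the $m_{\al,N}$ with $\al\in\R$ and $N=-N^*$ nilpotent of rank one. Defining relations are \eqref{eq:add}, the permutability relations \eqref{eq:perm} among the generators, and
\[
p_{\al,L}\,p_{\bar\al,L}=1,\qquad p_{\al,L_1}p_{\al,L_2}=p_{\al,L_3}p_{\al,L_4},
\]
where $L_1\perp L_2$, $L_3\perp L_4$ and $L_1\oplus L_2=L_3\oplus L_4$.
\end{thm}

\begin{proof}
For $\al\notin\R$, the diagonal loops $\mu\big(\frac{\la-\al}{\la-\bar\al}\big)$ lie in $\LL$. So all points of $\Gr_\al$ are admissible, and $D_\al\subset P$. For real $\al$ and $g\in G_\al$, the reality condition forces $\det g$ to be a unit. Multiplying $g$ on the right by $\diag(\det g^{-1},1,\dots,1)$ shows that $V_\al=H_\al\cdot o$. Hence $V^0=V$, and we can use Theorem \ref{thm:localglobal}.

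For real $\al$ we take the complex $Y_\al$ of Section \ref{sec:nil} for $\SU(k,n-k)$, or a point if $n=1$. Here $\NN_\R$ consists of the skew-adjoint nilpotent maps of rank one, and we obtain the $m_{\al,N}$ and \eqref{eq:add}.

For $\al\notin\R$ we take the covering graph of $\C[[z]]$--lattices with its diamonds filled. Up to inversion, a generator has degree one, with zero $\al$ and pole $\bar\al$. It is thus of the form $\frac{\la-\al}{\la-\bar\al}\pi+\Id-\pi$ for a projection $\pi$ of rank one, and the reality condition says that $\pi^*=\pi$. A diamond with vertices in $X$, translated so that its largest lattice is $o$, gives a relation $p_{\al,L_1}p_{\al,L_2}=p_{\al,L_3}p_{\al,L_4}$. The smallest lattice contains $z$ times the largest, so the inverse of this product has a simple pole. This means that $L_1\perp L_2$ and $L_3\perp L_4$. Comparing kernels at $\al$ gives $L_1\oplus L_2=L_3\oplus L_4$.
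\end{proof}

\begin{rem}
For $\Un(n)$ there are no nilpotent generators. So the permutability formula of \cite{TU}, together with the two evident relations displayed above, is a complete set of relations for Uhlenbeck's simple elements of rank one.
\end{rem}

\section{Dressing}\label{sec:dressing}

We return to arbitrary $G$, $\sigma$ and $\tau$. Let $f:\C\to G$ be holomorphic and $\Gamma$--invariant. The dressing of $f$ by $s\in\LL$ is $s*f=sf\tilde s^{-1}$, where $\tilde s\in\LL$ is chosen so that the product is holomorphic on $\C$. For our generators this is a finite computation of low order.

\begin{prop}
Let $s\in\Si_r$. Then $s*f$ is defined if and only if $f^{-1}s^{-1}\cdot o$ is factorizable. In that case $\tilde s\in\Si_r$ has the same singularities as $s$. It depends only on $s$ and on the $(2e_\al-1)$--jets of $f$ at these singularities $\al$.
\end{prop}

\begin{proof}
The product $sf\tilde s^{-1}$ is holomorphic if and only if $\tilde s^{-1}\cdot o=f^{-1}s^{-1}\cdot o$. Since $f\in K_\al$ for all $\al$, the singularities and adjoint pole orders of $s$ and $\tilde s$ agree. The kernel of $K_\al\to G(\C[z]/z^{2e_\al})$ is the product of its intersections with the torus and the root groups. So it fixes $\mu(z)\cdot o$ whenever $|\langle a,\mu\rangle|\le2e_\al$ for all roots $a$. Being normal, it fixes the whole $K_\al$--orbit of this point, which proves the last assertion.
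\end{proof}

Terng and Uhlenbeck deduced permutability from the existence of a group action. Theorem \ref{thm:main} and Remark \ref{rem:compact} give the converse.

\begin{cor}
Assume that $G$ is simply connected or that $G^\tau$ is compact. Let $(B_s)_{s\in\Si_1}$ be any family of invertible transformations of a set, or of birational transformations of a variety. It extends to an action of $\LL$ if and only if $B_pB_q=B_s$ for every fusion relation and $B_{\hat q}B_p=B_{\hat p}B_q$ for every permutability relation. The extension is unique.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Ab} P.~Abramenko, \emph{Twin buildings and applications to $S$-arithmetic groups}, Lecture Notes in Math. 1641, Springer, 1996.

\bibitem{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem{Di1} C.~Dietzel, \emph{A right-invariant lattice-order on groups of paraunitary matrices}, arXiv:1806.06971.

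\bibitem{Di2} C.~Dietzel, \emph{Right $\ell$-groups associated with von Neumann algebras}, arXiv:2001.07750.

\bibitem{DFG} N.~Donaldson, D.~Fox and O.~Goertsches, \emph{Generators for rational loop groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3531--3552.

\bibitem{Go} O.~Goertsches, \emph{Generating rational loop groups with noncompact reality conditions}, arXiv:0910.1687.

\bibitem{Ha} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem{Pr} G.~Prasad, \emph{Galois-fixed points in the Bruhat--Tits building of a reductive group}, Bull. Soc. Math. France \textbf{129} (2001), 169--174.

\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{St1} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

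\bibitem{St2} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem{TU} C.-L.~Terng and K.~Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{TW} C.-L.~Terng and E.~Wang, \emph{Transformations of flat Lagrangian immersions and Egoroff nets}, Asian J. Math. \textbf{12} (2008), 99--119.

\bibitem{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, part 1 (1979), 29--69.

\bibitem{Uh} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups: classical solutions of the chiral model}, J. Differential Geom. \textbf{30} (1989), 1--50.

\bibitem{WGW} G.~Wang, O.~Goertsches and E.~Wang, \emph{Projective loops generate rational loop groups}, arXiv:1812.01456.

\bibitem{Zh} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. \textbf{24} (2017), 59--154.

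\bibitem{Zu} R.~A.~Zuidwijk, \emph{Quasicomplete factorizations of rational matrix functions}, Integral Equations Operator Theory \textbf{27} (1997), 111--124.

\end{thebibliography}

\end{document}
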